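# Remarks about the finite-size equivalence of the canonical-like and microcanonical descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the proposal of describing a system with negative specific heat by a canonical-like weight in a reparametrized energy. For a classical Hamiltonian with an arbitrary potential bounded below, we give an explicit reparametrization depending on one number $\lambda\ge1$. At every energy and every particle number, the resulting joint distribution of all the positions is pointwise at least $1-1/\lambda$ times the microcanonical one. No smoothness of the entropy is assumed, and first-order transitions are included. The reparametrized energy is extensive, and the order $1/\lambda$ of the error is optimal. We also determine when a sharp energy surface can be reproduced, and show that one model-independent reparametrization works outside a small set of energies. The regularized Antonov problem serves as an example.

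## I. Introduction

Self-gravitating systems have equilibrium states of negative specific heat, which the canonical ensemble cannot reach [1]. Velazquez and Guzmán [2] proposed replacing the energy in the Gibbs weight by a bijective function $\varphi(E)$, extensive in the thermodynamic limit. They argued that $\varphi$ can always be chosen to make the entropy concave, and hence the ensembles equivalent. Their argument concerns the limit $N\to\infty$ and uses two derivatives of the limiting entropy. A related earlier construction is the Gaussian ensemble [3].

The rigorous theory is due to Costeniuc, Ellis, Touchette and Turkington [4]. They add a continuous function $g$ of the energy to the Gibbs exponent. The equilibrium macrostates of the two ensembles then agree wherever $s-g$ has a strictly supporting line, $s$ being the limiting entropy. A quadratic $g$ suffices at all interior energies if $s$ is $C^2$ with $s''$ bounded above. That hypothesis excludes the temperature jumps found in regularized gravitational models [5].

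Touchette [6] formulated equivalence for the measures themselves: the logarithm of their density ratio is $o(N)$ in probability. Yoneta and Shimizu [7] obtained $O(1/N)$ corrections to averages of local and additive observables by Laplace's method, assuming a smooth entropy.

These results identify typical values, but they do not make the $N$-particle distributions close. For the ordinary canonical ensemble the distributions are in general not close, even when $s$ is concave. Fluctuations depend on the ensemble [8], and in the simplest examples only $o(N)$ coordinates have asymptotically the same law [9].

Our aim is to prove equivalence for the whole configurational distribution, with an error independent of $N$ and of the interaction. Sec. II fixes the setting and derives a comparison inequality. Sec. III constructs the representation, proves the equivalence, and examines its limits. Sec. IV contains the conclusions.

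## II. Microcanonical description

### A. The configurational distributions

Let $H=K(p)+U(x)$. The configurations $x$ carry a measure $\mu$, and $U$ is any measurable function with values in $[0,\infty]$. We suppose that the volume of $\{K\le k\}$ is proportional to $k^n$, with $n\ge2$. Thus $n=3N/2$ for nonrelativistic particles and $n=3N$ for ultrarelativistic ones.

The relativistic gas is also included. Its one-particle kinetic density of states $g(k)$ is nondecreasing, so it is the convolution of Lebesgue measure on $[0,\infty)$ with the positive measure $dg$. Each kinetic energy can therefore be replaced by $k_i+u_i$, with measure $dk_i\,dg(u_i)$. Counting the $u_i$ as configuration variables gives the above form with $n=N$, and leaves the law of the positions unchanged.

Integration over the momenta [10] gives, up to a constant, the phase volume

$$\Omega(E)=\int (E-U)_+^{\,n}\,d\mu .$$

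We assume that $\Omega$ is finite and not identically zero, and write $E_*=\operatorname{ess\,inf}U$.

There are three customary versions of the microcanonical ensemble [11]. They are uniform on $\{H\le E\}$, on the shell $\{E-\Delta<H\le E\}$, or on the surface $\{H=E\}$. We denote their configurational marginals by $V_E$, $V_{E,\Delta}$ and $P_E$. For $E>E_*$,

$$dV_E=\frac{(E-U)_+^{\,n}}{\Omega(E)}\,d\mu,\qquad dP_E=\frac{n\,(E-U)_+^{\,n-1}}{\Omega'(E)}\,d\mu .$$

We work with $V_E$ first and treat the other two in Sec. III C. The total variation distance is $\|P-Q\|=\sup_A|P(A)-Q(A)|$.

### B. Convexity and scaling properties

Define

$$R(E)=\Omega(E)^{1/n}=\|(E-U)_+\|_{L^n(\mu)},\qquad r=R' .$$

By Minkowski's inequality, *$R$ is convex, whatever the sign of the specific heat*. In terms of the temperature $T=\Omega/\Omega'=R/(nr)$, this is the bound $dT/dE\le1/n$, implicit in the fluctuation formulas of [10].

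On $(E_*,\infty)$ the function $r$ is continuous, positive and nondecreasing, and $R$ increases from $0$ to $\infty$. Since $R(0)=0$, we also have $r\ge R/E$.

When $N$ varies, we measure energy in the unit that makes it of order one. For the gravitational scaling of [2], this unit is proportional to $N^{7/3}$. We say that *the thermodynamic limit exists* if $n\to\infty$ and, for a suitable normalization of $\mu$, $R$ converges pointwise to a finite function $R_\infty\not\equiv0$.

The limiting entropy is $s=\ln R_\infty$ on $\mathcal I=\{R_\infty>0\}$. Let $r_-\le r_+$ be the one-sided derivatives of the convex function $R_\infty$. A point with $r_-<r_+$ is a temperature jump, that is, a microcanonical first-order transition. There are at most countably many such points, and $r\to R_\infty'$ at all the others.

### C. Canonical-like ensembles as mixtures

A *representation* is a continuous, strictly increasing function $\varphi$ of the energy. For $\chi>0$, let $Q_\chi$ be the configurational marginal of the normalized weight $e^{-n\chi\varphi(H)}$.

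Put $\nu=-d\,e^{-n\chi\varphi}$ on $(E_*,\infty)$, so that the weight equals $\nu([H,\infty))$. By Fubini's theorem,

$$Q_\chi=\int V_E\,\pi_\chi(dE),\qquad d\pi_\chi\propto R^n e^{-n\chi\varphi}\,d\varphi. \tag{1}$$

Let $\langle\cdot\rangle$ denote the average over $\pi_\chi$. Let $\langle\cdot\rangle_1$ denote the average over the probability measure proportional to $d\pi_\chi/R$. Define

$$\bar E(\chi)=\langle E\rangle_1=\frac{\langle E/R\rangle}{\langle 1/R\rangle}.$$

**Lemma.** *For any representation for which these averages are finite,*

$$Q_\chi\ \ge\ \big[R(\bar E)\langle 1/R\rangle\big]^n\,V_{\bar E}=\left[\frac{R(\bar E)}{\langle R\rangle_1}\right]^n V_{\bar E}. \tag{2}$$

Indeed, Jensen's inequality gives, at each configuration,

$$\frac{dQ_\chi}{d\mu}=\left\langle\Big(\frac{E-U}{R}\Big)_+^{\,n}\right\rangle\ge\Big\langle\frac{E-U}{R}\Big\rangle_+^{\,n}=\langle 1/R\rangle^n(\bar E-U)_+^{\,n}.$$

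## III. Geometrical considerations

Can one extensive representation keep the factor in (2) close to one at all energies and all sizes? The next two subsections show that it can.

### A. The representation and its extensivity

For $\lambda\ge1$, set

$$\varphi_\lambda(E)=\int_{E_*}^{E}r(t)^{\lambda+1}\,dt. \tag{3}$$

This function is convex and increasing. For the ideal gas $r$ is constant, and (3) gives the ordinary canonical ensemble.

The derivative

$$\frac{d\ln R}{d\varphi_\lambda}=\frac1{R\,r^\lambda} \tag{4}$$

decreases strictly and continuously from $\infty$ to $0$. Thus *the entropy is strictly concave in $\varphi_\lambda$ at every finite $N$*.

Both $E$ and $R$ grow at most linearly in $\varphi_\lambda$, so all the averages above are finite. Moreover,

$$\frac{d\bar E}{d\chi}=-n\,\mathrm{Cov}_1(E,\varphi_\lambda)<0 .$$

The measure $R^{n-1}d\varphi_\lambda$ is locally finite, has full support in $[E_*,\infty)$, and has infinite mass. Hence $\bar E\to E_*$ as $\chi\to\infty$, and $\bar E\to\infty$ as $\chi\to0$. *Each $E>E_*$ therefore equals $\bar E(\chi)$ for exactly one value $\chi=\chi(E)$.*

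Suppose now that the thermodynamic limit exists. Convexity bounds $r$ locally, uniformly in $N$, so dominated convergence gives

$$\varphi_\lambda(E)\to\varphi_\infty(E)=\int_0^E r_+(t)^{\lambda+1}\,dt .$$

Thus $n\varphi_\lambda$ is extensive, as required in [2].

As a function of $\varphi_\lambda$, the exponent $\ln R-\chi\varphi_\lambda$ is concave. It converges to a strictly concave function with a unique maximum, and concavity gives uniform exponential tails. Laplace's method then shows that the Planck potential, divided by $n$, converges to $\min_E[\chi\varphi_\infty-s]$. It also shows that $\bar E(\chi)$ converges to the minimizer. By (4) and the monotonicity of $\bar E$, for $E\in\mathcal I$ every limit point of $\chi(E)$ lies in

$$\big[(R_\infty r_+^\lambda)^{-1},\ (R_\infty r_-^\lambda)^{-1}\big].$$

So $\chi$ is an intensive parameter.

### B. Ensemble equivalence

**Theorem 1.** *For every system of Sec. II A, every $\lambda\ge1$ and every $E>E_*$, the representation (3) satisfies*

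$$Q_{\chi(E)}\ \ge\ \Big(1-\frac1{n\lambda}\Big)^{n}V_E\ \ge\ \Big(1-\frac1\lambda\Big)V_E. \tag{5}$$

Fix $\chi$. Let $E_0$ be the energy at which (4) equals $\chi$, and write $R_0=R(E_0)$ and $r_0=r(E_0)$. The height of $R$ above its tangent at $E_0$ is

$$B(E)=R(E)-R_0-r_0(E-E_0)\ge0 .$$

Since $B(\bar E)\ge0$,

$$R(\bar E)\langle 1/R\rangle\ge\Big\langle\frac{R_0+r_0(E-E_0)}{R}\Big\rangle=1-\langle B/R\rangle .$$

By (2), it suffices to prove

$$n\langle B/R\rangle\le1/\lambda. \tag{6}$$

Take as coordinate the entropy difference $y=n\ln(R/R_0)$, which ranges over $\mathbb R$. Define

$$\theta(y)=e^{y/n}\Big(\frac{r}{r_0}\Big)^{\lambda},\qquad G(y)=\int_0^y[\theta(t)-1]\,dt .$$

The function $\theta$ increases strictly from $0$ to $\infty$, with $\theta(0)=1$. Hence $G$ grows at least linearly at both ends.

Equation (4) gives $n\chi\,d\varphi_\lambda=\theta\,dy$, so (1) becomes

$$d\pi_\chi=Z^{-1}\theta\,e^{-G}dy,\qquad Z=\int\theta\,e^{-G}dy=\int e^{-G}dy. \tag{7}$$

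The two integrals agree because $(\theta-1)e^{-G}=-(e^{-G})'$.

Next, $dB=(1-r_0/r)\,dR$. Regarding $r$ as a function of the entropy coordinate, we obtain

$$\frac{nB}{R}=\int_0^y\Big(1-\frac{r_0}{r(t)}\Big)e^{(t-y)/n}\,dt. \tag{8}$$

For either sign of $t$, the number $(r(t)/r_0)^\lambda$ lies between $1$ and $\theta(t)$. Therefore

$$\Big|1-\frac{r_0}{r(t)}\Big|\le\big|1-\theta(t)^{-1/\lambda}\big|. \tag{9}$$

We average (8) with the measure (7) and integrate over $y$ first.

For $t>0$, we use that $\theta/(\theta-1)$ decreases on $(0,\infty)$:

$$\int_t^\infty e^{(t-y)/n}\,\theta\,e^{-G}dy\le\frac{\theta(t)}{\theta(t)-1}\int_t^\infty(\theta-1)e^{-G}dy=\frac{\theta(t)\,e^{-G(t)}}{\theta(t)-1}.$$

For $y<t<0$, the monotonicity of $r$ gives $e^{(t-y)/n}\theta(y)\le\theta(t)$. Also $1-\theta(y)\ge1-\theta(t)$. Hence

$$\int_{-\infty}^t e^{(t-y)/n}\,\theta\,e^{-G}dy\le\frac{\theta(t)}{1-\theta(t)}\int_{-\infty}^t(1-\theta)e^{-G}dy=\frac{\theta(t)\,e^{-G(t)}}{1-\theta(t)}.$$

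Put $\alpha=1-1/\lambda\in[0,1)$. Together with (9), these two estimates give

$$n\langle B/R\rangle\le\frac1Z\int f(\theta(t))\,e^{-G(t)}dt,\qquad f(\theta)=\frac{\theta-\theta^{\alpha}}{\theta-1}.$$

The function $f$ is concave, because

$$f(\theta)=1-\alpha\int_0^1(1-u+u\theta)^{\alpha-1}du .$$

By (7), the mean of $\theta$ under $e^{-G}dt/Z$ is exactly $1$. Jensen's inequality now gives $n\langle B/R\rangle\le f(1)=1/\lambda$, which is (6). The second inequality in (5) is Bernoulli's. ∎

In particular, for $\lambda>1$,

$$\|Q_{\chi(E)}-V_E\|\le\frac1\lambda,\qquad \ln\frac{dV_E}{dQ_{\chi(E)}}\le\frac1{\lambda-1}.$$

The first bound applies to the law of every configurational observable. It therefore covers fluctuations on any scale and the weights of coexisting phases. The second makes the relative entropy at most $1/(\lambda-1)$, where equivalence in the sense of [6] gives $o(N)$.

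Finally, draw $x$ from $Q_{\chi(E)}$ and accept it with probability $(1-1/\lambda)\,dV_E/dQ_{\chi(E)}$, which depends only on $U(x)$. *The result is an exact microcanonical configuration, and the acceptance rate is $1-1/\lambda$ for every $N$.*

### C. Shells and the sharp energy surface

For $0<\Delta\le E$, convexity gives $R(E-\Delta)\le(1-\Delta/E)R(E)$. Thus the shell holds a fraction at least $1-e^{-n\Delta/E}$ of the volume, and

$$Q_{\chi(E)}\ge(1-1/\lambda)\,(1-e^{-n\Delta/E})\,V_{E,\Delta}.$$

The extra factor tends to one at every energy, for any shell with $n\Delta\to\infty$.

For the surface, the inequality of arithmetic and geometric means gives

$$(k+T)^n\ge\Big(\frac n{n-1}\Big)^{n-1}nT\,k^{n-1}\ge e^{1-1/n}\,nT\,k^{n-1},\qquad k\ge0.$$

Take $T=\Omega(E)/\Omega'(E)$ and $\kappa=r(E+T)/r(E)$. Then $R(E+T)\le R(E)(1+\kappa/n)$, so $\Omega(E+T)\le e^\kappa\Omega(E)$. Setting $k=E-U$ and applying (5) at $E+T$, we find

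$$Q_{\chi(E+T)}\ge(1-1/\lambda)\,e^{1-\kappa-1/n}\,P_E. \tag{10}$$

In the thermodynamic limit $T=O(1/n)$. Hence $\kappa\to1$ at every $E\in\mathcal I$ where the temperature is continuous, critical points included. At a jump, $\limsup\kappa\le r_+/r_-$, so the constant in (10) stays positive.

Whether the distance to $P_E$ can be made small at a jump depends on how many temperatures coexist there.

**Theorem 2.** *Suppose that the thermodynamic limit exists and $E_N\to E\in\mathcal I$. Suppose also that the kinetic energy $k=E_N-U$ has a limit law $\mathsf L$ under $P_{E_N}$.*

*(a) If the support of $\mathsf L$ has at most two points, then in the representation (3) there are $\chi_N$ with $\limsup\|Q_{\chi_N}-P_{E_N}\|\le1/\lambda$.*

*(b) Otherwise $\liminf\|Q_{\chi_N}-P_{E_N}\|>0$ for every sequence of representations and parameters.*

We first exclude small kinetic energies. For $E'$ near $E$ and large $n$, we have $\mu(U<E')\le\Omega(E'+1)\le C^n$, while $\Omega(E')$ and $\Omega'(E')$ exceed $C^{-n}$. For a small fixed $k_0>0$, both $V_{E'}$ and $P_{E'}$ therefore give exponentially small mass to $\{E'-U\le2k_0\}$. In particular, $\mathsf L$ is supported in $[2k_0,E]$.

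For (a), choose $t>0$ such that $k\,e^{t/k}$ is constant on the support of $\mathsf L$. For one point any $t$ will do. For two points $k_1<k_2$, take

$$t=\frac{\ln(k_2/k_1)}{1/k_1-1/k_2}.$$

On $\{k\ge k_0\}$, the density of $V_{E_N+t/n}$ with respect to $P_{E_N}$ is proportional to $k\,(1+t/(nk))^n$, which converges uniformly to $k\,e^{t/k}$. Both measures give this set a mass tending to one, so the density tends to $1$ in probability. Hence $\|V_{E_N+t/n}-P_{E_N}\|\to0$, and Theorem 1 gives (a).

For (b), equation (1) shows that on $\{k>0\}$ the density of $Q_{\chi_N}$ with respect to $P_{E_N}$ is $kF_N(1/k)$, where

$$F_N(b)=c_N\int\big(1+b(E'-E_N)\big)_+^{\,n}\,\nu(dE'),\qquad c_N>0.$$

By Minkowski's inequality, $n(F_N^{1/n}-1)$ is convex in $b$.

Suppose the distance tends to zero along a subsequence. Then the density tends to $1$ in probability. Since the support of $\mathsf L$ has at least three points, there are $b_i^N\to b_i$, with $0<b_1<b_2<b_3$, such that $F_N(b_i^N)\to b_i$. Consequently

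$$n\big(F_N(b_i^N)^{1/n}-1\big)\to\ln b_i .$$

The convexity inequality for these three points passes to the limit. This contradicts the strict concavity of the logarithm. ∎

Case (b) does occur in our class. Let $U$ take three values $u_i<E$ on sets of measure $(E-u_i)^{1-n}$. Then $R_\infty(E')=\max_i(E'-u_i)_+/(E-u_i)$, and $\mathsf L$ is uniform on three points.

### D. Optimality of the error

Increasing $\lambda$ widens the range of $\chi$ needed to cover a given energy interval. The logarithmic width of this range is unchanged by affine changes of $\varphi$, so it can be used to compare representations.

Consider harmonic oscillators, for which $\mu(U\le u)\propto u^n$ and $\Omega\propto E^{2n}$. Here $\varphi_\lambda\propto E^{\lambda+2}$, and scaling gives $\chi(E)\propto E^{-\lambda-2}$. On the interval $[1,e]$, Theorem 1 thus attains the error $\delta=1/\lambda$ with logarithmic width $1/\delta+2$. No representation does better by more than a constant factor.

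**Theorem 3.** *For this system, let $0<\delta\le1/280$ and $n\ge1/\delta$. Suppose that in some representation, possibly depending on $n$, each $E\in[1,e]$ has a parameter $\chi_E$ with $\|Q_{\chi_E}-V_E\|\le\delta$. Then*

$$\ln\frac{\sup\chi_E}{\inf\chi_E}\ge\frac1{16000\,\delta}.$$

We first show that the mixing measure in (1) must be narrow. Under $V_E$ we have $U=E\xi$, where $\xi$ has the Beta$(n,n+1)$ law. With $\psi'$ the trigamma function,

$$\mathrm{Var}(\ln\xi)=\psi'(n)-\psi'(2n+1)\le\frac1n+\frac1{n^2}-\frac1{2n+1}\le\frac1n .$$

So the characteristic function of $\ln\xi$ has modulus at least $1/2$ for $|\tau|\le\sqrt n$.

Under $Q_{\chi_E}$ we have $U=E'\xi$, where $E'$ is independent of $\xi$ and has law $\pi_{\chi_E}$. The two characteristic functions of $\ln U$ differ by at most $2\delta$. With $Y=\ln(E'/E)$, it follows that

$$\langle1-\cos\tau Y\rangle\le4\delta\qquad\text{for }|\tau|\le\sqrt n .$$

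Average over $\tau\in[0,\sqrt n]$ and use $1-(\sin x)/x\ge\min(x^2,1)/7$. This gives $\langle\min(nY^2,1)\rangle\le28\delta$. By Markov's inequality,

$$\pi_{\chi_E}(|Y|>h/2)\le\frac1{10},\qquad h=\sqrt{1120\,\delta/n}. \tag{11}$$

Our hypotheses imply $nh\ge1$ and $h\le1/2$.

For integers $0\le j\le1/h$, let $\chi_j$ and $\pi_j$ belong to $E=e^{jh}$. Let $W_j$ be the window $|\ln E'-jh|\le h/2$. In the variable $u=n\varphi$ this window is an interval $[u_j,u_{j+1}]$.

By (11), the ratio of the masses given by $\pi_j$ and $\pi_{j+1}$ is at least $9$ on $W_j$ and at most $1/9$ on $W_{j+1}$. Since $d\pi_j/d\pi_{j+1}\propto e^{-(\chi_j-\chi_{j+1})u}$,

$$(\chi_j-\chi_{j+1})(u_{j+2}-u_j)\ge\ln81>4. \tag{12}$$

In particular the $\chi_j$ decrease.

Next, $\pi_{j+2}(W_j\cup W_{j+1})\le\pi_{j+2}(W_{j+2})$, and $\Omega$ varies by a factor $e^{6nh}$ across these three windows. Integrating $e^{-\chi_{j+2}u}$ on both sides gives

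$$e^{\chi_{j+2}(u_{j+2}-u_j)}-1\le e^{6nh},\qquad\text{so}\qquad \chi_{j+2}(u_{j+2}-u_j)\le7nh .$$

Combined with (12), this yields $\chi_j/\chi_{j+2}\ge1+4/(7nh)$, and hence $\ln(\chi_j/\chi_{j+2})\ge2/(7nh)$. There are $\lfloor1/(2h)\rfloor\ge1/(4h)$ successive steps of this kind. Their sum is at least $1/(14nh^2)=1/(15680\,\delta)$. ∎

*Thus, even for oscillators, the distance cannot tend to zero uniformly on $[1,e]$ while $\chi$ stays in a fixed compact subset of $(0,\infty)$.*

### E. A model-independent representation

Like the construction in [2], the representation (3) uses the caloric curve of the system. This knowledge is unnecessary if a small set of energies may be excluded.

**Theorem 4.** *Let $\mu$ be a probability measure, as for particles in a container, and let $\varphi(E)=e^{\Lambda E}$ with $\Lambda>0$. Fix $a,E_2>0$ and $0<\delta<1$, and put $J=\{E\le E_2: R(E)\ge a\}$. There are an absolute constant $C$ and a threshold $n_0(a,E_2,\Lambda)$, both independent of $U$, such that the following holds for $n\ge n_0$. Every $E\in J$, outside a set of Lebesgue measure at most $CE_2/(a\delta\Lambda)$, admits a $\chi$ with*

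$$Q_\chi\ge(1-\delta)V_E .$$

Let $\eta\le1/100$ and $C_1\ge1/\eta$ be absolute constants, fixed below, and put $C=2C_1$. We may assume $\Lambda\ge1/(\eta a)$, since otherwise the stated bound exceeds $E_2$. Set $m=a\delta\Lambda/(C_1E_2)$.

Since $\mu$ is a probability measure, $R$ is 1-Lipschitz. Hence $r$, extended by zero below $E_*$, is nondecreasing with values in $[0,1]$. By the Hardy–Littlewood maximal inequality, every $E$ outside a set of measure $2/m$ satisfies

$$|r(t)-r(E)|\le m|t-E|\qquad\text{for all }t .$$

Fix such an $E\in J$ and put $b=r(E)/R(E)$, which lies in $[1/E_2,1/a]$. Integration gives

$$1+bx\le\frac{R(E+x)}{R(E)}\le1+bx+\frac{\delta b\Lambda}{2C_1}\,x^2. \tag{13}$$

Write $\ln[R(E+x)/R(E)]=bx+p(x)$. By (13), $p(x)\le\eta b\Lambda x^2$ for all $x$. Since $b\le\eta\Lambda$, we also have $p(x)\ge-b^2x^2\ge-\eta b\Lambda x^2$ for $|bx|\le1/2$.

Put $\sigma=[(n-1)b\Lambda]^{-1/2}$ and $v=x/\sigma$. For $z\in[-1,1]$, choose $\chi$ so that $A=n\chi e^{\Lambda E}$ satisfies

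$$A\Lambda=(n-1)b+\Lambda-z/\sigma .$$

The density of $x$ in the average $\langle\cdot\rangle_1$ is then proportional to $e^{\Psi}$, where

$$\begin{aligned}\Psi&=(n-1)(bx+p)+\Lambda x-A(e^{\Lambda x}-1)\\&=(n-1)p+zv-A(e^{\Lambda x}-1-\Lambda x).\end{aligned}$$

Note that $A\Lambda^2\sigma^2\to1$. The following three estimates hold for large $n$, uniformly in $U$, $E$ and $z$.

1. For bounded $v$, we have $|\Psi-zv+v^2/2|\le\eta v^2+o(1)$.
2. For $\Lambda x\ge-3$, we have $\Psi\le|v|-(1/5-\eta)v^2$. This uses $e^u-1-u\ge0.22\,u^2$ for $u\ge-3$.
3. For $\Lambda x<-3$, the monotonicity of $R$ gives $bx+p\le-(3-9\eta)b/\Lambda$, and so $\Psi\le-(n-1)b/\Lambda$. This region has length at most $E_2$ in $x$, so its contribution to any moment is exponentially small.

These estimates give $\langle v^2\rangle_1\le C_0$ for an absolute constant $C_0$. For $z=1$ they also give

$$\int v\,e^{\Psi}dv\ge\int_0^\infty v\,e^{-v^2/2}\big(e^{v-\eta v^2}-e^{-v+\eta v^2}\big)\,dv-o(1).$$

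Fix $\eta$ so small that the last integral is positive. For $z=-1$ the same argument gives a negative mean. By continuity, some $z\in[-1,1]$ has $\langle v\rangle_1=0$, which means $\bar E(\chi)=E$.

For this $\chi$, averaging (13) gives

$$\frac{\langle R\rangle_1}{R(E)}\le1+\frac{\delta\,C_0}{2C_1(n-1)}.$$

Taking $C_1\ge C_0$, the factor in (2) is at least $e^{-\delta}\ge1-\delta$. ∎

### F. An example: the Antonov problem

Consider $N$ gravitating particles of total mass $M$ in a sphere of radius $L$. For point masses $\Omega$ is infinite [1], so we soften the interaction at a distance $\ell L$. In the units $L$ and $G_{\rm N}M^2/L$, and after adding a constant,

$$U=\frac1{N^2}\sum_{i<j}w(x_i-x_j),\qquad w(x)=\frac1\ell-\frac1{\sqrt{|x|^2+\ell^2}}\ \ge0 .$$

Let $\mu$ be the uniform probability measure. For a mass profile $\rho$, let $D[\rho]$ be its relative entropy with respect to the uniform profile, and let $\mathcal U[\rho]=\frac12\iint w\,d\rho\,d\rho$.

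The potential $U$ is the continuous functional $\mathcal U$ evaluated at the empirical measure. Sanov's theorem and Varadhan's lemma therefore give the known mean field limit (see also [12]):

$$R_\infty(E)=\max_\rho\ \big(E-\mathcal U[\rho]\big)_+\,e^{-2D[\rho]/3}.$$

For $E>0$, a maximizer $\rho_E$ provides a supporting line of $R_\infty$ with slope $e^{-2D[\rho_E]/3}$. The limiting representation is thus

$$\varphi_\infty(E)=\int_0^E\exp\Big(-\tfrac23(\lambda+1)\,D[\rho_t]\Big)\,dt .$$

It has a corner exactly where the temperature jumps. The corner cannot be avoided: $s$ has a convex corner there, so $s-\chi\varphi$ has no maximum at that energy for any differentiable $\varphi$.

Inequality (5) holds with the same constant for all $N$, $\ell$ and $E$. It covers the gaseous states, the states of negative specific heat, the core–halo states and the transition itself. It applies equally to hard spheres and to the regularized relativistic gas, two models that fall outside the power-law scaling of [2]. If a metastable branch is defined by restricting $\mu$ to a set of configurations, (5) holds for the restricted system as well.

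## IV. Concluding remarks

The idea of reparametrizing the energy comes from [2], and the rigorous equivalence of macrostates from [4]. The new result is the pointwise bound (5), which compares the full configurational distributions at finite $N$ without any regularity hypothesis. Its error has the optimal order. For the sharp energy surface, the distance can be made small exactly when at most two temperatures coexist.

The proofs rely on the classical kinetic energy, which makes $\Omega^{1/n}$ convex. They do not apply as they stand to quantum systems, or to spin systems without a kinetic term.

Canonical-like weights were proposed in [2] as a basis for Monte Carlo methods, and this program was developed in [13]. Theorems 1 and 4 bound the error in the distribution that such a method samples. They do not bound the time a Markov chain needs to reach that distribution.
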